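\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{result}[definition]{Result}

\newcommand{\cplx}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\disc}{\mathbb{D}}
\newcommand{\bdy}{\partial}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Stein Oka threefolds]{A family of Stein Oka threefolds and an Oka
version of Eliashberg's theorem in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every simply connected Stein threefold with finitely generated
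homology is diffeomorphic to a Stein threefold with the Oka property, with the
same homotopy class of almost complex structures. The models are submanifolds
of $\cplx^5$ built from three entire functions of two variables. When the first
Chern class vanishes, they are hypersurfaces
\[
 \{(p(z)y-1)w=F(z)\}\subset\cplx^4,\qquad z\in\cplx^2.
\]
In particular, every finite simply connected $3$-complex is homotopy equivalent
to a Stein Oka manifold of dimension three.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

A complex manifold $X$ is an \emph{Oka manifold} if every holomorphic map to $X$
from a neighbourhood of a compact convex set in some $\cplx^m$ is a uniform
limit, on that set, of entire maps $\cplx^m\to X$. Manifolds that are both Stein
and Oka have many holomorphic maps to Euclidean spaces and many from them. They
include all Stein manifolds with the density property. We refer to
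\cite{Forstneric} for the theory.

T\'oth and Varolin \cite{TV} conjectured that $\cplx^n$ is the only Stein
manifold with the density property that is diffeomorphic to $\mathbb R^{2n}$.
Counterexamples in dimension four were found by Auroux, Bai and Pomerleano
\cite{ABP} and by Gorai \cite{Gorai}. Thus a smooth manifold can carry several
Stein Oka structures. We study the corresponding existence question:
\smallskip

\emph{Which smooth manifolds carry a complex structure that is both Stein and
Oka?}
\smallskip

For the Stein condition alone the answer is due to Eliashberg
\cite{Eliashberg}. An almost complex structure on an open manifold of dimension
$2n\geq6$ is homotopic to a Stein structure if and only if the manifold has an
exhausting Morse function with all indices at most $n$. For the Oka condition
alone, Gromov \cite{Gromov} asked whether all finite homotopy types occur. Guo,
Kusakabe and Wang \cite{GKW} answered this by realizing every countable
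$d$-complex as an Oka open subset of $\cplx^{d+2}$ or $\cplx^{d+3}$. Their
realizations are in general not Stein, and they leave the Stein case as a
problem.

The familiar Stein Oka threefolds have special topology. For instance, the
smooth hypersurfaces $\{uv=f(z)\}\subset\cplx^4$ have the density property
\cite{KK}, but their homology is torsion free, their first Chern class is zero,
and their intersection form is that of a Riemann surface. We show that, for
simply connected threefolds with finitely generated homology, the Oka property
imposes no restriction beyond Eliashberg's.

Let $p,f,q$ be entire functions on $\cplx^2$ with pairwise disjoint, possibly
empty, zero sets, each having $0$ as a regular value. Put $a:=p(z)y-1$. For an
integer $k\geq0$, define
\begin{equation}\label{eq-X}
 X_k(p,f,q):=\{(z,y,v,w)\in\cplx^5:\ aw=fq,\ \ a^kv=f^kw,\ \ q^kv=w^{k+1}\}.
\end{equation}
When $k=0$ the last two equations say $v=w$, and we get the hypersurface
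$\{(py-1)w=fq\}$ in $\cplx^4$.

\begin{theorem}\label{thm-oka}
$X_k(p,f,q)$ is a connected Stein Oka manifold of dimension three.
\end{theorem}

\begin{remark}
The manifold \eqref{eq-X} is an affine modification, in the sense of Kaliman and
Zaidenberg \cite{KZ}, of $\cplx^3$ along the graph of $1/p$. The complement of
such a graph is dominated by $\cplx^3$, by a formula that goes back to Buzzard
and Lu \cite{BL}; see also Hanysz \cite{Hanysz}. Theorem~\ref{thm-oka} follows
quickly from this and from recent theorems of An, Du, Guo, Wang and Xie
\cite{ADGWX}. What makes the family useful is that the graph itself can have any
first Betti number. Its cycles impose relations on $H^3$, and we can prescribe
these relations by braiding the curve $\{p=0\}$ around the curve $\{f=0\}$.
\end{remark}

All (co)homology has integer coefficients. Let $M$ be a simply connected Stein
threefold with finitely generated homology. The diagonal of $M\times M$ defines
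a class
\[
 \delta_M\in H^6(M\times M)=H^3(M)\otimes H^3(M).
\]
This class determines the intersection form, and it also carries information
about torsion. We call $(H^2(M),c_1(M);H^3(M),\delta_M)$ the \emph{type} of $M$.
An element of $A\otimes A$ is called \emph{alternating} if it is a finite sum of
elements $u\otimes u'-u'\otimes u$.

\begin{theorem}\label{thm-realization}
Let $A$ and $B$ be finitely generated abelian groups with $B$ free. Let $c\in B$,
and let $\delta\in A\otimes A$ be alternating. Then some $X_k(p,f,q)$ is simply
connected, has finitely generated homology, and has type isomorphic to
$(B,c;A,\delta)$. If $c=0$, one can take $k=0$.
\end{theorem}

We will see that $\delta_M$ is always alternating and that the type determines
the smooth manifold. This leads to the main result.

\begin{theorem}\label{thm-main}
Let $M$ be a simply connected Stein threefold with finitely generated homology.
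There are a complex manifold $X$ and a diffeomorphism $\Phi:M\to X$ such that:
\begin{itemize}
\item[(i)] $X$ is Stein;
\item[(ii)] $X$ is Oka;
\item[(iii)] the pull-back by $\Phi$ of the complex structure of $X$ is
homotopic to that of $M$ through almost complex structures.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor-main}
\leavevmode
\begin{itemize}
\item[(a)] Let $(V,J)$ be a simply connected open almost complex $6$-manifold
with finitely generated homology. Then $J$ is homotopic to a Stein Oka structure
if and only if $V$ has an exhausting Morse function with all indices at most
three.
\item[(b)] Every finite simply connected CW complex of dimension at most three
is homotopy equivalent to a closed Oka hypersurface in $\cplx^4$.
\end{itemize}
\end{corollary}

Dimension three is the least possible in (b) whenever the complex has
$H^3\neq0$.

These results have two limitations. They give the Oka property, and we do not
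know whether the stronger density property can be achieved in
Theorem~\ref{thm-main}. They are also confined to dimension three and to
finitely generated homology. In particular, they do not address the
T\'oth--Varolin conjecture for surfaces.

Section~\ref{sec-prelims} states the results we quote. Theorem~\ref{thm-oka} is
proved in Section~\ref{sec-family}, and the type of $X_k(p,f,q)$ is computed in
Section~\ref{sec-topology}. In Section~\ref{sec-special} we choose the functions
and prove Theorem~\ref{thm-realization}. Theorem~\ref{thm-main} and its corollary
are proved in Section~\ref{sec-main}.

\section{Technical Preliminaries}\label{sec-prelims}

\subsection{The Oka property}
An $n$-dimensional complex manifold $Y$ is \emph{strongly dominable} if for every
$y\in Y$ there is a holomorphic map $\cplx^n\to Y$ that sends $0$ to $y$ and has
invertible differential at $0$. We use two theorems of An, Du, Guo, Wang and Xie.

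\begin{result}[{\cite[Theorem~1.3]{ADGWX}}]\label{res-dominable}
A strongly dominable complex manifold is Oka.
\end{result}

\begin{result}[{\cite[Theorem~1.9]{ADGWX}}]\label{res-extension}
Let $X$ be a connected complex manifold and let $E\subsetneq X$ be a closed
analytic subset. If $X\setminus E$ is Oka, then $X$ is Oka.
\end{result}

\subsection{Fatou--Bieberbach domains}
We write $\disc_R=\{t\in\cplx:|t|<R\}$.

\begin{result}[Globevnik \cite{Globevnik}]\label{res-FB}
Let $Q\subset\cplx$ be a bounded open set with $\mathcal C^1$ boundary and
connected complement, and let $\overline Q\subset\disc_R$. There is a domain
$\Omega\subset\cplx^2$, biholomorphic to $\cplx^2$, such that
$\Omega\cap(\disc_R\times\disc_R)$ is an arbitrarily small
$\mathcal C^1$-perturbation of $Q\times\disc_R$.
\end{result}

\subsection{The diagonal class}
Let $Z$ be a cooriented submanifold of real codimension $d$ in a manifold $V$,
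closed as a subset. There is the Gysin sequence
\begin{equation}\label{eq-gysin}
 \cdots\to H^{j-d}(Z)\to H^j(V)\to H^j(V\setminus Z)\to H^{j-d+1}(Z)\to\cdots,
\end{equation}
which is natural for maps transverse to $Z$. The image of $1\in H^0(Z)$ is
denoted by $[Z]\in H^d(V)$.

\begin{definition}
The \emph{diagonal class} of an oriented manifold $V$ is
$\delta_V:=[\Delta_V]\in H^{\dim V}(V\times V)$, where $\Delta_V$ is the
diagonal. For a manifold with boundary we use its interior.
\end{definition}

Suppose that $V$ has real dimension $2n$ and the homotopy type of a finite
$n$-complex. Then $H^{2n}(V\times V)=H^n(V)\otimes H^n(V)$ by the K\"unneth
formula. If $C$ is an oriented surface of genus $g$ with one end, then $H^1(C)$
has a basis $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ for which
\begin{equation}\label{eq-deltaC}
 \delta_C=\sum_{i=1}^g(\alpha_i\otimes\beta_i-\beta_i\otimes\alpha_i).
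\end{equation}
This follows by restriction from the closed surface.

\begin{lemma}\label{lem-cycle}
Let $V$ be a complex manifold and $\Psi:V\to\cplx^d$ a holomorphic map. Suppose
that $Z=\Psi^{-1}(0)$ is the union of finitely many distinct closed connected
complex submanifolds $Z_i$ of complex codimension $d$. Then
$\sum_i\nu_i[Z_i]=0$ for some integers $\nu_i$, with $\nu_i=1$ whenever $\Psi$ is
a submersion at some point of $Z_i$.
\end{lemma}

\begin{proof}
The group $H^{2d}(V,V\setminus Z)$ is the top Borel--Moore homology group of $Z$,
so it is freely generated by the Thom classes of the $Z_i$. Let $\nu_i$ be the
coefficients of the pull-back of the positive generator of
$H^{2d}(\cplx^d,\cplx^d\setminus\{0\})$. Each $\nu_i$ can be computed near any
point of $Z_i$ at which $Z$ is smooth, and equals $1$ if $\Psi$ is a submersion
there. The image of the pulled-back class in $H^{2d}(V)$ is zero because
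$H^{2d}(\cplx^d)=0$.
\end{proof}

\subsection{Handle decompositions}
All manifolds in this subsection are smooth, and simply connected spaces are
understood to be connected.

\begin{result}[Browder--Levine--Livesay \cite{BLL}]\label{res-BLL}
Let $V$ be a connected open manifold of dimension at least six with finitely
generated homology. Suppose every compact subset of $V$ lies in a compact subset
with simply connected complement. Then $V$ is the interior of a compact manifold
with simply connected boundary.
\end{result}

\begin{result}[Smale \cite{Smale}; see also \cite{Milnor}]\label{res-Smale}
Let $N$ be a compact simply connected manifold of dimension at least six whose
boundary components are simply connected.
\begin{itemize}
\item[(a)] If $\bdy N$ is connected, then $N$ has a handle decomposition with
$b_j+t_j+t_{j-1}$ handles of index $j$. Here $b_j$ is the rank of $H_j(N)$ and
$t_j$ is the least number of generators of its torsion subgroup.
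\item[(b)] If $\bdy N$ has two components $\bdy_0N,\bdy_1N$ and
$H_*(N,\bdy_0N)=0$, then $N$ is diffeomorphic to $\bdy_0N\times[0,1]$.
\end{itemize}
\end{result}

\begin{result}[Whitney \cite{Whitney}; see also \cite{Milnor}]\label{res-Whitney}
Let $W$ be a simply connected $6$-manifold. Consider finitely many maps
$(D^3,\bdy D^3)\to(W,\bdy W)$ that restrict to disjoint embeddings of the
boundary spheres. They are homotopic, relative to the boundary, to mutually
transverse embeddings. If their pairwise intersection numbers vanish, these
embeddings can be chosen disjoint.
\end{result}

\begin{lemma}\label{lem-handles}
A simply connected Stein threefold $M$ with finitely generated homology is the
interior of a compact manifold $N$ with simply connected boundary. Moreover, $N$
has a handle decomposition with one $0$-handle and otherwise only handles of
index two and three.
\end{lemma}

\begin{proof}
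Let $\rho$ be a strictly plurisubharmonic Morse exhaustion of $M$. Its critical
points have index at most three. Hence $H_j(M)=0$ for $j>3$, and $H_3(M)$ is
free. For a regular value $s$, the manifold $M$ is obtained from
$\{\rho\geq s\}$ by attaching finitely many handles of index at least three. So
$\{\rho>s\}$ is simply connected. Now apply Results~\ref{res-BLL}
and~\ref{res-Smale}(a).
\end{proof}

\begin{lemma}\label{lem-homotopy}
Let $K,L$ be finite complexes with one $0$-cell and otherwise only $2$-cells and
$3$-cells. Any isomorphisms $H^j(L)\to H^j(K)$, $j=2,3$, are induced by a
homotopy equivalence $K\to L$.
\end{lemma}

\begin{proof}
The cellular complexes are free and finitely generated, so the isomorphisms are
induced by a chain map $C_*(K)\to C_*(L)$. By the Hurewicz theorem,
$C_2(L)=\pi_2(L^{(2)})$ and $C_3(L)=\pi_3(L,L^{(2)})$, compatibly with the
boundary maps. We can therefore realize the chain map first on the $2$-skeleton
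and then on each $3$-cell. The resulting map is a homology isomorphism between
simply connected complexes, hence a homotopy equivalence.
\end{proof}

\section{The family $X_k(p,f,q)$: smoothness and the Oka property}
\label{sec-family}

Write $X=X_k(p,f,q)$, and let $P,C,G\subset\cplx^2$ be the zero sets of $p,f,q$,
respectively. Put
\[
 S:=\{(z,y)\in\cplx^3:a=0\},\qquad U:=\cplx^3\setminus S.
\]
Then $S$ is a closed smooth hypersurface. We identify it with
$\cplx^2\setminus P$ by projection, and so regard $C$ and $G$ as curves in $S$.
Since $p\neq0$ on $S$, the functions $(z,a)$ are coordinates near $S$. Define
\[
 \sigma:X\to\cplx^3,\quad\sigma(z,y,v,w)=(z,y),\qquad E:=\sigma^{-1}(S).
\]

\begin{proposition}\label{prop-smooth}
$X$ is a connected closed submanifold of $\cplx^5$ of dimension three. The map
$\sigma$ is transverse to $S$ and maps $X\setminus E$ biholomorphically onto $U$.
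Moreover, $E\cong(C\sqcup G)\times\cplx$, and $\sigma|_E$ is the projection to
$C\sqcup G$.
\end{proposition}

\begin{proof}
On $\{q\neq0\}$, the third equation in \eqref{eq-X} gives $v=w^{k+1}/q^k$. The
second then follows from the first. So this part of $X$ is the hypersurface
\begin{equation}\label{eq-chart1}
 aw=fq\qquad\text{in the variables }(z,y,w).
\end{equation}
On $\{f\neq0\}$, the second equation gives $w=a^kv/f^k$. The first gives
$q=aw/f$, and the third follows. So this part of $X$ is the hypersurface
\begin{equation}\label{eq-chart2}
 a^{k+1}v=f^{k+1}q\qquad\text{in the variables }(z,y,v).
\end{equation}
These two parts cover $X$. Where $a\neq0$, the equations exhibit $X$ as a graph
over $U$. Where $a=0$, they define $C\times\cplx_w$ and $G\times\cplx_v$,
respectively.

Near a point of $C$, choose $\zeta$ so that $(\zeta,fq)$ are coordinates on
$\cplx^2$. By \eqref{eq-chart1}, $X$ is smooth along the corresponding part of
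$E$, with coordinates $(\zeta,a,w)$. In the coordinates $(\zeta,a,fq)$ on
$\cplx^3$ we have
\begin{equation}\label{eq-local1}
 \sigma(\zeta,a,w)=(\zeta,a,aw).
\end{equation}
Near a point of $G$ we use $f^{k+1}q$ in place of $fq$, and obtain
\begin{equation}\label{eq-local2}
 \sigma(\zeta,a,v)=(\zeta,a,a^{k+1}v).
\end{equation}
In both cases $a$ is a coordinate on $X$, which proves transversality. The
connected set $X\setminus E\cong U$ is dense, so $X$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-oka}]
By Proposition~\ref{prop-smooth}, $X$ is a connected Stein threefold. Consider
the entire map
\[
 \Lambda:\cplx^2\times\cplx\to\cplx^3,\qquad
 \Lambda(z,s)=\Bigl(z,\frac{1-e^{sp(z)}}{p(z)}\Bigr),
\]
whose last component equals $-s$ when $p(z)=0$. We have
$a\circ\Lambda=-e^{sp(z)}$. Considering the cases $p(z)\neq0$ and $p(z)=0$, we
see that the image of $\Lambda$ is exactly $U$. The Jacobian determinant of
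$\Lambda$ is also $-e^{sp(z)}$, which has no zeros. Thus $U$ is strongly
dominable, and it is Oka by Result~\ref{res-dominable}. Since
$X\setminus E\cong U$, Result~\ref{res-extension} shows that $X$ is Oka.
\end{proof}

\section{The topology of $X_k(p,f,q)$}\label{sec-topology}

We keep the notation of Section~\ref{sec-family}. In this section we assume:
\begin{itemize}
\item[(H1)] $C$ is connected, has finite genus, and has one end;
\item[(H2)] $P$ and $G$ have finitely many components $P_1,\dots,P_\ell$ and
$G_1,\dots,G_b$, each diffeomorphic to a disc;
\item[(H3)] the restriction map $H^1(S)\to H^1(C)$ is injective.
\end{itemize}
The components of $E$ are $E_0=C\times\cplx$ and $E_i=G_i\times\cplx$,
$1\leq i\leq b$. Applying \eqref{eq-gysin} to $P\subset\cplx^2$, we get
\begin{equation}\label{eq-HS}
 H^0(S)=\Z,\qquad H^1(S)=\Z^\ell,\qquad H^j(S)=0\quad(j\geq2).
\end{equation}
If $p_j$ is an entire function with divisor $P_j$, the winding numbers of
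$p_1,\dots,p_\ell$ form a basis of $H^1(S)$. We compute the type of $X$ in three
parts.
\medskip

\noindent{\bf\em Part I. The fundamental group and the cohomology.}

\begin{proposition}\label{prop-cohomology}
$X$ is simply connected and has finitely generated homology. The classes
$[E_1],\dots,[E_b]$ form a basis of $H^2(X)$. The Gysin map
\[
 \iota:H^1(C)=H^1(E)\longrightarrow H^3(X)
\]
is surjective, and its kernel is the image of $H^1(S)$.
\end{proposition}

\begin{proof}
Since $S$ is connected and $\cplx^3$ is simply connected, $\pi_1(U)$ is normally
generated by a meridian of $S$. By transversality, $\sigma$ takes a meridian of
$E_0$ to a meridian of $S$. Hence the surjection
$\pi_1(U)=\pi_1(X\setminus E)\to\pi_1(X)$ is trivial.

The sequence \eqref{eq-gysin} for $S\subset\cplx^3$ gives
$H^j(U)\cong H^{j-1}(S)$ for $j\geq1$. Substitute this in the sequence for
$E\subset X$. By naturality, we obtain the exact sequence
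\[
 H^0(S)\xrightarrow{\sigma^*}H^0(E)\to H^2(X)\to
 H^1(S)\xrightarrow{\sigma^*}H^1(E)\xrightarrow{\ \iota\ }H^3(X)\to H^2(S).
\]
The first map is the diagonal map $\Z\to\Z^{b+1}$. The assertions on cohomology
now follow from (H3) and \eqref{eq-HS}. The same Gysin sequences in homology show
that $H_*(X)$ is finitely generated.
\end{proof}

\noindent{\bf\em Part II. The first Chern class.}

\begin{proposition}\label{prop-chern}
$c_1(X)=-k([E_1]+\dots+[E_b])$.
\end{proposition}

\begin{proof}
The form $\omega=\sigma^*(a^{-1}dz_1\wedge dz_2\wedge dy)$ has no zeros or poles
on $X\setminus E$. By \eqref{eq-local1}, near $E_0$ it is a unit times
$d\zeta\wedge da\wedge dw$. By \eqref{eq-local2}, near $E_i$, $i\geq1$, it is a
unit times $a^k\,d\zeta\wedge da\wedge dv$. Thus $k(E_1+\dots+E_b)$ is a
canonical divisor.
\end{proof}

\noindent{\bf\em Part III. The diagonal class.}

\begin{proposition}\label{prop-diagonal}
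$\delta_X=-(\iota\otimes\iota)(\delta_C)$.
\end{proposition}

\begin{proof}
Define $\Psi:X\times X\to\cplx^3$ by $\Psi(\xi,\xi')=\sigma(\xi)-\sigma(\xi')$.
By Proposition~\ref{prop-smooth},
\[
 \Psi^{-1}(0)=\Delta_X\cup\Theta_0\cup\dots\cup\Theta_b,\qquad
 \Theta_i:=\{(\xi,\xi')\in E_i\times E_i:\sigma(\xi)=\sigma(\xi')\}.
\]
Each of these sets is a closed connected complex submanifold of codimension
three. The map $\Psi$ is a submersion at $(\xi,\xi)$ for $\xi\notin E$. Near
$\Theta_0$, formula \eqref{eq-local1} shows that the components of $\Psi$
generate the same ideal as
\[
 \zeta-\zeta',\qquad a-a',\qquad aw-a'w'.
\]
Along $\Theta_0$ these functions have differentials $d\zeta-d\zeta'$, $da-da'$
and $w\,da-w'\,da'$, which are independent when $w\neq w'$.
Lemma~\ref{lem-cycle} therefore gives
\[
 \delta_X+[\Theta_0]+\sum_{i\geq1}\nu_i[\Theta_i]=0.
\]

The class $[\Theta_i]$ is the image, under the Gysin map
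$H^2(E_i\times E_i)\to H^6(X\times X)$, of the class of $\Theta_i$ in
$E_i\times E_i$. For $i\geq1$ it vanishes because $E_i$ is contractible. For
$i=0$, the class of $\Theta_0$ in $H^2(E_0\times E_0)=H^2(C\times C)$ is
$\delta_C$. The Gysin map of $E_0\times E_0$ is the tensor square of that of
$E_0$, and no sign appears since the real codimensions are even. Hence
$[\Theta_0]=(\iota\otimes\iota)(\delta_C)$.
\end{proof}

\section{The special members with prescribed type}\label{sec-special}

We now construct curves satisfying (H1)--(H3) for which the image of $H^1(S)$ is
any given subgroup of $H^1(C)$. Passing from braids to complex curves over a
planar domain is an idea of Rudolph \cite{Rudolph}. Result~\ref{res-FB} was used
to make such curves closed in $\cplx^2$ by Baader, Kutzschebauch and Wold
\cite{BKW}.

For $g\geq1$, put
\[
 h(x):=\prod_{i=1}^{2g+1}(x-i),\qquad
 \Sigma_g:=\{(x,t)\in\cplx^2:t^2=h(x)\}.
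\]
The curve $\Sigma_g$ is smooth, of genus $g$, and has one end.

\begin{proposition}\label{prop-curves}
Let $L\subset H^1(\Sigma_g)$ be a subgroup and let $b\geq0$. There are entire
functions $p,f,q$ as in \eqref{eq-X} satisfying {\rm(H1)--(H3)}, such that $G$
has $b$ components. They can be chosen so that there is a holomorphic open
embedding $C\to\Sigma_g$ which is a homotopy equivalence and identifies the image
of $H^1(S)\to H^1(C)$ with $L$.
\end{proposition}

\begin{proof}
Let $I=[0,2g+2]$, and choose a continuous function $r:I\to\cplx$ with $r^2=h$.
For $1\leq i\leq2g$, let $\gamma_i$ be the loop in $\Sigma_g$ that follows the
graph of $r$ over $[i,i+1]$ and returns along the graph of $-r$. These loops form
a basis of $H_1(\Sigma_g)$. Let $\lambda_1,\dots,\lambda_\ell$ be a basis of $L$.
Put $m_{ji}=\lambda_j(\gamma_i)$ for $j\leq\ell$, and $m_{ji}=0$ for
$\ell<j\leq\ell+b$.
\smallskip

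\emph{Step 1. A braid.} We construct continuous functions
$\phi_1,\dots,\phi_{\ell+b}:I\to\cplx$ such that:
\begin{itemize}
\item[(1)] at every point of $I$, we have $\phi_j^2\neq h$, and
$\phi_j\neq\phi_{j'}$ for $j\neq j'$;
\item[(2)] the function $t-\phi_j(x)$ has winding number $m_{ji}$ along
$\gamma_i$.
\end{itemize}
Start with distinct constants of modulus greater than $\max_I|r|$. Then (1) holds
and all the winding numbers are zero. Fix $j$ and $i$, and take a closed interval
$J\subset(i,i+1)$. Remove from $J\times\cplx$ the graphs of $r$, of $-r$, and of
the $\phi_{j'}$ with $j'\neq j$. What remains is a trivial bundle over $J$ whose
fibre is a punctured plane, and $\phi_j$ is a section of it. Change this section,
keeping its end points, by inserting a loop in the fibre that winds $m_{ji}$
times around $r$ and zero times around the other punctures. This preserves (1),
achieves (2) for the pair $(j,i)$, and leaves the other winding numbers
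unchanged. Do this for each pair in turn.

Conditions (1) and (2) are stable under uniform approximation on $I$. By the
Weierstrass theorem we may take the $\phi_j$ to be polynomials.
\smallskip

\emph{Step 2. Closed curves in a copy of $\cplx^2$.} Let $Q_\varepsilon$ be the
open $\varepsilon$-neighbourhood of $I$ in $\cplx$. Choose $\varepsilon$ so small
that (1) holds on $\overline{Q}_{3\varepsilon}$. Let $Z$ be the part over
$Q_{3\varepsilon}$ of the union of $\Sigma_g$ and the graphs of the $\phi_j$. It
is a disjoint union of $1+\ell+b$ smooth curves. It is transverse to
$\bdy Q_\varepsilon\times\cplx$, because its branch points lie over $I$. Choose
$R$ with $\overline Q_{3\varepsilon}\subset\disc_R$ and $|t|<R-1$ on $Z$.

Apply Result~\ref{res-FB} to $Q_\varepsilon$ and $R$. If the perturbation is
small enough, then
\[
 I\times\overline\disc_{R-1}\subset\Omega,\qquad
 Z\cap\Omega\subset Q_{2\varepsilon}\times\cplx.
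\]
The part of $Z$ over $\overline Q_{2\varepsilon}$ is compact, so $Z\cap\Omega$ is
closed in $\Omega$. By transversality, $Z\cap\Omega$ is obtained from
$Z\cap(Q_\varepsilon\times\cplx)$ by a small isotopy in $Z$. Thus each graph
contributes a disc. The curve $\Sigma_g$ contributes a connected open subset $C$
of genus $g$ with one end, and $C\subset\Sigma_g$ is a homotopy equivalence. Call
the first $\ell$ discs $P_1,\dots,P_\ell$ and the others $G_1,\dots,G_b$.

Since $\Omega\cong\cplx^2$, there are holomorphic functions $p_j,f,q$ on $\Omega$
with divisors $P_j$, $C$ and $G_1+\dots+G_b$. Put $p=p_1\cdots p_\ell$, with
$p=1$ if $\ell=0$. After identifying $\Omega$ with $\cplx^2$, we have (H1) and
(H2).
\smallskip

\emph{Step 3. The restriction map.} The quotient $p_j/(t-\phi_j(x))$ is
holomorphic and has no zeros near the contractible set
$I\times\overline\disc_{R-1}$, which contains all the $\gamma_i$. By (2), $p_j$
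has winding number $\lambda_j(\gamma_i)$ along $\gamma_i$. Hence
$H^1(S)\to H^1(C)$ sends the basis of $H^1(S)$ described after \eqref{eq-HS} to
the basis $\lambda_1,\dots,\lambda_\ell$ of $L$. This also proves (H3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-realization}]
Write
\[
 \delta=\sum_{i=1}^g(u_i\otimes u_i'-u_i'\otimes u_i).
\]
By adding terms with $u_i'=0$, we may assume that $g\geq1$ and that the $u_i$
generate $A$. Take a basis of $H^1(\Sigma_g)$ as in \eqref{eq-deltaC}, and define
a surjection
\[
 \pi:H^1(\Sigma_g)\to A,\qquad\pi(\alpha_i)=u_i',\quad\pi(\beta_i)=u_i.
\]
Then $\delta=-(\pi\otimes\pi)(\delta_{\Sigma_g})$.

Let $b$ be the rank of $B$. The group $GL_b(\Z)$ acts transitively on primitive
vectors. So there are an integer $k\geq0$ and a basis $\eta_1,\dots,\eta_b$ of
$B$ with $c=-k(\eta_1+\dots+\eta_b)$. If $c=0$ we take $k=0$.

Apply Proposition~\ref{prop-curves} with $L=\ker\pi$, and put $X=X_k(p,f,q)$. By
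Proposition~\ref{prop-cohomology}, $X$ is simply connected with finitely
generated homology. The same proposition gives an isomorphism $H^2(X)\to B$
sending $[E_i]$ to $\eta_i$, and an isomorphism $H^3(X)\to A$ whose composition
with $\iota$ is $\pi$. By Propositions~\ref{prop-chern} and~\ref{prop-diagonal},
they take $c_1(X)$ to $c$ and $\delta_X$ to $\delta$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

It remains to show that the type determines the smooth manifold. The next
proposition belongs to the classical theory of thickenings \cite{Wall}, and we
claim no novelty for its method. We give a proof because we need the statement in
the presence of torsion.

\begin{proposition}\label{prop-classification}
Let $M$ and $X$ be simply connected Stein threefolds with finitely generated
homology. Let $\theta_j:H^j(X)\to H^j(M)$, $j=2,3$, be isomorphisms with
$\theta_2(c_1(X))=c_1(M)$.
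\begin{itemize}
\item[(a)] The element $(\theta_3\otimes\theta_3)(\delta_X)-\delta_M$ is
alternating.
\item[(b)] If it is zero, then $\theta_2$ and $\theta_3$ are induced by an
orientation-preserving diffeomorphism $M\to X$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $M=\Int N$ and $X=\Int N'$ as in Lemma~\ref{lem-handles}. Let $N_2$ be the
union of the $0$-handle and the $2$-handles of $N$. Let $D_1,\dots,D_s$ be the
cores of the $3$-handles. By handle slides we make the boundary matrix diagonal.
Thus, in the handle chain complex, either $D_i$ has boundary $m_i\geq1$ times the
$i$-th $2$-handle, or $D_i$ has boundary zero, in which case we put $m_i=0$. Then
\begin{equation}\label{eq-tensor}
 H^3(N)=\bigoplus_i(\Z/m_i)\,e_i,\qquad
 H^3(N)\otimes H^3(N)=\bigoplus_{i,j}\frac{\Z}{m_i\Z+m_j\Z}\;e_i\otimes e_j,
\end{equation}
where $e_i$ is the class of the cochain dual to $D_i$. By
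Lemma~\ref{lem-homotopy}, the $\theta_j$ are induced by a homotopy equivalence
$F:N\to X$.
\smallskip

\emph{Step 1. We deform $F$ to an immersion.} We may assume that $F$ embeds the
$0$-handle, preserving orientation. By general position, we may also assume that
it embeds the cores of the $2$-handles disjointly outside the image of the
$0$-handle. The obstruction in $\pi_1(SO(4))=\Z/2$ to extending over a $2$-handle
is the value of $F^*w_2(X)-w_2(N)$ on it. This is zero, since $w_2$ is the
reduction of $c_1$ modulo $2$. So we may assume that $F$ embeds $N_2$.

Put $W=X\setminus\Int F(N_2)$. Then $X$ is obtained from $W$ by attaching handles
of index four and six. Hence $W$ is simply connected and $\pi_3(X,W)=0$. We can
therefore deform each $F|_{D_i}$ into $W$, relative to its boundary. By
Result~\ref{res-Whitney}, we may take these maps to be mutually transverse
embeddings. For $i\neq j$, let $n_{ij}$ be the intersection number of $F(D_i)$
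and $F(D_j)$. The discs have odd dimension, so $n_{ji}=-n_{ij}$.

Since $\pi_2(SO(3))=0$, the normal framing along $F(\bdy D_i)$ extends over
$F(D_i)$. After making the $3$-handles thin, we obtain an orientation-preserving
immersion $F:N\to X$ in the original homotopy class. Its only double points come
from overlaps of distinct $3$-handles.
\smallskip

\emph{Step 2. Proof of} (a). The map $F\times F$ is a local diffeomorphism on the
interior of $N\times N$. The preimage of $\Delta_X$ is the disjoint union of
$\Delta_N$ and a closed submanifold $T$. Therefore
\[
 (F\times F)^*\delta_X=\delta_N+[T].
\]
The set $T$ misses $(N_2\times N)\cup(N\times N_2)$. The sixth cohomology group
of $N\times N$ relative to this subset is free, with basis dual to the cells
$D_i\times D_j$. So $[T]$ is computed by intersecting $T$ with these cells. It
misses $D_i\times D_i$, and for $i\neq j$ its intersection with $D_i\times D_j$
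corresponds to $F(D_i)\cap F(D_j)$. Up to one overall sign, we get
\begin{equation}\label{eq-difference}
 (\theta_3\otimes\theta_3)(\delta_X)-\delta_M
 =\pm\sum_{i<j}n_{ij}\,(e_i\otimes e_j-e_j\otimes e_i).
\end{equation}
This proves (a).
\smallskip

\emph{Step 3. We deform $F$ to an embedding.} Assume that
\eqref{eq-difference} vanishes. By \eqref{eq-tensor},
\begin{equation}\label{eq-nij}
 n_{ij}\in m_i\Z+m_j\Z\qquad(i\neq j).
\end{equation}
If $m_j\neq0$, let $\mu_j$ be the image of the belt sphere of the $j$-th
$2$-handle, pushed into a collar of $\bdy W$. It is a $3$-sphere, and it is
null-homotopic in $X$. Its intersection number with $F(D_i)$ is $\pm m_j$ for
$i=j$ and zero otherwise. Copies of these spheres at different levels of the
collar are disjoint.

For $i\neq j$, replace $F(D_i)$ by its connected sum with a copy of $\mu_j$, with
either orientation. This changes $n_{ij}=-n_{ji}$ by $\pm m_j$, and it changes no
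other intersection number between two of the discs. It does not change the
homotopy class of $F|_{D_i}$ in $X$ relative to the boundary. By \eqref{eq-nij},
finitely many such moves make all the $n_{ij}$ zero. Result~\ref{res-Whitney}
then gives disjoint embedded cores. Thickening them as in Step~1, we obtain an
orientation-preserving embedding $F:N\to X$ in the original homotopy class.
\smallskip

\emph{Step 4. Proof of} (b). Consider the compact manifold
$V=N'\setminus\Int F(N)$. The manifold $N'$ is obtained from $V$ by attaching
handles of index at least three, so $V$ is simply connected. Its two boundary
components are simply connected, and by excision
\[
 H_*(V,F(\bdy N))=H_*(N',F(N))=0.
\]
By Result~\ref{res-Smale}(b), $V$ is a collar. Hence $F|_M$ is homotopic to an
orientation-preserving diffeomorphism onto $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Theorem~\ref{thm-realization}, there is a simply connected Stein threefold
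with finitely generated homology and type $(H^2(M),c_1(M);H^3(M),0)$. Applying
Proposition~\ref{prop-classification}(a) to it, we see that $\delta_M$ is
alternating.

A second application of Theorem~\ref{thm-realization} gives $X=X_k(p,f,q)$ of the
same type as $M$. It satisfies (i) and (ii) by Theorem~\ref{thm-oka}. By
Proposition~\ref{prop-classification}(b), there is an orientation-preserving
diffeomorphism $\Phi:M\to X$ with $\Phi^*c_1(X)=c_1(M)$.

Up to homotopy, the almost complex structures inducing the orientation of $M$ are
the sections of a bundle with fibre $SO(6)/U(3)=\cplx\mathbb P^3$. This fibre has
$\pi_1=\pi_3=0$ and $\pi_2=\Z$, and $M$ has the homotopy type of a $3$-complex.
So two such structures are homotopic if their difference class in $H^2(M)$
vanishes. Twice this class is, up to sign, the difference of their first Chern
classes. Since $H^2(M)$ is torsion free, (iii) follows.
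\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
(a) The condition is necessary, as one sees from a strictly plurisubharmonic
Morse exhaustion. If it holds, then $J$ is homotopic to a Stein structure by
Eliashberg's theorem \cite{Eliashberg}, and Theorem~\ref{thm-main} applies.

(b) Let $K$ be such a complex. Since $H_3(K)$ is free, $K$ is homotopy equivalent
to a finite complex with one $0$-cell and otherwise only $2$-cells and $3$-cells.
Theorem~\ref{thm-realization} gives a hypersurface $X_0(p,f,q)\subset\cplx^4$ of
type $(H^2(K),0;H^3(K),0)$. It is Oka by Theorem~\ref{thm-oka}, and homotopy
equivalent to $K$ by Lemmas~\ref{lem-handles} and~\ref{lem-homotopy}.
\end{proof}

\end{document}
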